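\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the $1/N$ Rate of Convergence towards\\
Hartree Dynamics for Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons in the mean-field regime, with a pair potential in
$L^2(\R^3)+L^\infty(\R^3)$ and factorized $H^1$ initial data. Chen, Lee, and
Lee proved that the one-particle marginal density stays within
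$Ce^{Kt^{3/2}}/N$ of the Hartree state in trace norm. We derive their theorem,
with the bound $Ce^{Kt}/N$, from one Gronwall inequality for one weighted norm
of the $N$-particle wave function. The proof uses neither Fock space nor any
auxiliary many-body dynamics.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a real and even function on $\R^3$. A system of $N$ bosons with pair
potential $V$ in the mean-field scaling has the Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N(-\Delta_{x_j})+\frac1N\sum_{i<j}V(x_i-x_j),
\end{equation}
which acts on the permutation symmetric functions in $L^2(\R^{3N})$. We put all
particles in the same state $\varphi\in H^1(\R^3)$, $\|\varphi\|_{L^2}=1$, at
time zero, so that the wave function at time $t$ is
$\psi_{N,t}=e^{-\ii H_Nt}\varphi^{\otimes N}$. For large $N$, most particles are
expected to occupy the state $\varphi_t$ determined by the Hartree equation
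\begin{equation}\label{eq:Hartree}
\ii\partial_t\varphi_t=-\Delta\varphi_t+(V*|\varphi_t|^2)\varphi_t,
\qquad\varphi_0=\varphi .
\end{equation}
One makes this precise by comparing the projection
$|\varphi_t\rangle\langle\varphi_t|$ with the one-particle marginal density
$\gamma^{(1)}_{N,t}$, the nonnegative operator of trace one with kernel
\begin{equation}\label{eq:gamma}
\gamma^{(1)}_{N,t}(x;x')=\int\dd x_2\cdots\dd x_N\,
\psi_{N,t}(x,x_2,\dots,x_N)\overline{\psi_{N,t}(x',x_2,\dots,x_N)} .
\end{equation}

Convergence in trace norm goes back to Spohn \cite{Spohn} for bounded $V$ and to
Erd\H{o}s and Yau \cite{EY} for the Coulomb potential. Rodnianski and Schlein
\cite{RS} obtained the rate $N^{-1/2}$ by means of coherent states. The optimal
rate $N^{-1}$ was reached by Erd\H{o}s and Schlein \cite{ES} for a class of
bounded potentials, and by Chen, Lee, and Schlein \cite{CLS} for Coulomb
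singularities; see also \cite{CL,Lee13}. For $V\in L^2+L^\infty$, Knowles and
Pickl \cite{KP} proved the rate $N^{-1/2}$ with the counting method of Pickl
\cite{Pickl}, and Chen, Lee, and Lee \cite{CLL} proved the bound
$Ce^{Kt^{3/2}}/N$. Better dependence on time under additional assumptions is
studied in \cite{Lee19,DL}.

The purpose of this paper is to give a short proof of the theorem of \cite{CLL},
in the following form.

\begin{thm}\label{thm:main}
Let $V=V_2+V_\infty$ be real and even, where $V_2\in L^2(\R^3)$ and
$V_\infty\in L^\infty(\R^3)$, and let $\varphi\in H^1(\R^3)$ with
$\|\varphi\|_{L^2}=1$. Define $\varphi_t$ by \eqref{eq:Hartree} and
$\gamma^{(1)}_{N,t}$ by \eqref{eq:gamma}. Then, for all $N\geq1$ and $t\in\R$,
\begin{equation}\label{eq:main}
\Tr\left|\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\right|
\leq\frac{Ce^{K|t|}}{N},
\end{equation}
where $C$ and $K$ depend only on $\|\varphi\|_{H^1}$, $\|V_2\|_{L^2}$, and
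$\|V_\infty\|_{L^\infty}$.
\end{thm}

Since $|t|\leq1+|t|^{3/2}$, this contains \cite[Theorem 1.1]{CLL}. The gain in
the exponent comes merely from applying the Strichartz estimate on time
intervals of length one.

The proof in \cite{CLL} takes place in Fock space. It compares the fluctuation
dynamics with a truncated dynamics to bound moments of the particle number, and
with a parity preserving dynamics to gain a factor $N^{-1/2}$. It also needs
estimates, sector by sector, for the action of a Weyl operator on
$\varphi^{\otimes N}$. The work closest to ours is that of Mitrouskas, Petrat,
and Pickl \cite{MPP}, who obtain the rate $N^{-1}$ within the $N$-particle
space. They introduce an auxiliary Hamiltonian that preserves the parity of the
number $\cN$ of particles outside $\varphi_t$, bound moments of $\cN$ along both
evolutions, and prove that the two evolutions are close in norm. Their theorem
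assumes $V^2\leq C(1-\Delta)$ and $\varphi\in H^2$, and they indicate in a
remark how a different auxiliary Hamiltonian allows $\varphi\in H^1$.

Our observation is that no comparison of dynamics is needed, because the
quantity
\begin{equation}\label{eq:alpha_intro}
\alpha(t)=\left\langle\psi_{N,t},
\left((\cN+1)^3+N\chi(\cN\text{ is odd})\right)\psi_{N,t}\right\rangle
\end{equation}
satisfies a closed Gronwall inequality along the true evolution. The reason is
as follows. The number $\cN$ moves from $k$ to $k+2$ with an amplitude of order
$k+1$, and from $k$ to $k+1$ with an amplitude of order $(k+1)^{3/2}/\sqrt N$.
Only the second move changes the parity. Multiplied by the jump $N$ of the
weight, its amplitude becomes $\sqrt{N(k+1)^3}$, the geometric mean of the two
terms in \eqref{eq:alpha_intro}, so the Schwarz inequality closes the estimate.
The Schwarz inequality also bounds the left-hand side of \eqref{eq:main} by
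$4\alpha(t)/N$. The part of the interaction in which both particles stay outside
$\varphi_t$ is the only one where $\varphi_t$ does not tame the singularity of
$V$. It commutes with $\cN$, and we never have to estimate it.

The ingredients of this argument are known. Weighted counting functionals, the
identities of Section \ref{sec:counting}, and the cancellation of the mean field
in Lemma \ref{lem:transition} come from \cite{Pickl,KP}. Parity is exploited in
\cite{RS,Lee13,CLL,MPP}, and both terms of \eqref{eq:alpha_intro} appear
separately in the hypotheses of \cite{MPP} on the initial state. A Gronwall
argument for an exponential weight, which sorts the generator by the change of
$\cN$ as we do, is given in \cite{GRD}. The use of the Strichartz estimate to
control $\|\varphi_t\|_{L^\infty}$ is taken from \cite{CL,CLL}. The step that we
have not found in earlier work is to put the parity into the weight.

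Section \ref{sec:prelim} contains the estimates on $\varphi_t$ and the
decomposition of $\psi_{N,t}$ according to the value of $\cN$. In Section
\ref{sec:main} we differentiate $\alpha$ and reduce Theorem \ref{thm:main} to
two propositions, which are proved in Section \ref{sec:props}.

\begin{rem}[Notation]
We write $\|\cdot\|$ for $L^2$-norms and operator norms, and $\|\cdot\|_r$ for
the norm of $L^r(\R^3)$. The inner product is antilinear in its first argument,
and the same brackets denote the pairing of $H^1$ with $H^{-1}$. If $J$ is a
one-particle operator, $J_j$ is $J$ acting on $x_j$. We set $V_{ij}=V(x_i-x_j)$.
The constant $C$ may change from line to line, but depends only on the three
norms in Theorem \ref{thm:main}.
\end{rem}

\section{Preliminary}\label{sec:prelim}

The hypotheses of Theorem \ref{thm:main} are in force from now on. We take
$t\geq0$, since complex conjugation reverses time, and $N\geq2$, since the
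left-hand side of \eqref{eq:main} never exceeds $2$. Apart from the inequalities
of H\"older, Young, and Sobolev, we use three classical results.
\begin{enumerate}
\item[(a)] Each $V_{ij}$ is bounded from $H^1(\R^{3N})$ to $H^{-1}(\R^{3N})$, and
$H_N$ is self-adjoint and bounded below, with form domain $H^1(\R^{3N})$
\cite[Section X.2]{ReedSimon}. Hence $t\mapsto\psi_{N,t}$ belongs to
$C(\R,H^1)\cap C^1(\R,H^{-1})$.
\item[(b)] Equation \eqref{eq:Hartree} has a unique solution in
$C(\R,H^1)\cap C^1(\R,H^{-1})$. It conserves $\|\varphi_t\|$ and the energy
$\|\nabla\varphi_t\|^2+\frac12\langle\varphi_t,(V*|\varphi_t|^2)\varphi_t\rangle$
\cite[Sections 4.3 and 6.1]{Cazenave}.
\item[(c)] The free evolution satisfies
$\|e^{\ii t\Delta}f\|_{L^{10/3}(\R\times\R^3)}\leq C\|f\|$ for all
$f\in L^2(\R^3)$ \cite{Strichartz}.
\end{enumerate}

\subsection{Strichartz estimate for the Hartree equation}

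The potential will enter the many-body estimates only through the function
\begin{equation}\label{eq:g}
g(t):=\|V_2\|_2\|\varphi_t\|_\infty+\|V_\infty\|_\infty .
\end{equation}

\begin{lem}\label{lem:Hartree}
The map $t\mapsto F_t:=(V*|\varphi_t|^2)\varphi_t$ is continuous into
$H^1(\R^3)$, and
\[
\int_0^t\dd s\,g(s)\leq C(1+t).
\]
\end{lem}

\begin{proof}
We have
\[
\|V*|\varphi_t|^2\|_\infty\leq\|V_2\|_2\|\varphi_t\|_4^2+\|V_\infty\|_\infty
\leq C\left(1+\|\nabla\varphi_t\|^{3/2}\right).
\]
Conservation of energy then gives
$\|\nabla\varphi_t\|^2\leq C+C\|\nabla\varphi_t\|^{3/2}$, so
$\|\varphi_t\|_{H^1}\leq C$ for all $t$.

Let $f_1,f_2,f_3\in H^1$ and $\rho=f_1\overline{f_2}$. By the inequalities of
H\"older and Young, and the embedding $H^1\subset L^r$ for $2\leq r\leq6$,
\begin{align*}
\|(V*\rho)f_3\|_{H^1}
&\leq\left(\|V_2\|_2\|\rho\|_2+\|V_\infty\|_\infty\|\rho\|_1\right)\|f_3\|_{H^1}\\
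&\qquad+\|V_2\|_2\|\nabla\rho\|_{6/5}\|f_3\|_6
+\|V_\infty\|_\infty\|\nabla\rho\|_1\|f_3\|_2\\
&\leq C\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_{H^1}.
\end{align*}
Thus $F_t$ is continuous in $H^1$, and $\|F_t\|_{H^1}\leq C$.

Apply (c) to $f$ and $\nabla f$. Since $W^{1,10/3}(\R^3)\subset L^\infty(\R^3)$,
H\"older's inequality in time gives
$\int_0^1\dd s\,\|e^{\ii s\Delta}f\|_\infty\leq C\|f\|_{H^1}$. We insert this in
Duhamel's formula
\[
\varphi_{T+s}=e^{\ii s\Delta}\varphi_T-\ii\int_0^s\dd r\,e^{\ii(s-r)\Delta}F_{T+r}
\]
and exchange the two time integrals. For every $T$, the result is
\[
\int_0^1\dd s\,\|\varphi_{T+s}\|_\infty
\leq C\|\varphi_T\|_{H^1}+C\int_0^1\dd r\,\|F_{T+r}\|_{H^1}\leq C .
\]
Summing over $T=0,1,\dots,\lfloor t\rfloor$ proves the lemma.
\end{proof}

\subsection{Counting the excited particles}\label{sec:counting}

We recall the formalism of \cite{Pickl,KP}. Suppressing the time variable, we
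write
\[
\psi=\psi_{N,t},\qquad p=|\varphi_t\rangle\langle\varphi_t|,\qquad q=1-p,
\qquad U=V*|\varphi_t|^2 .
\]
For all $y\in\R^3$ we have $\|V(\cdot-y)\varphi_t\|\leq g(t)$. A vector in the
range of $p_1$ has the form $\varphi_t(x_1)\eta(x_2,\dots,x_N)$, and
$U(y)=\langle\varphi_t,V(\cdot-y)\varphi_t\rangle$. Therefore
\begin{equation}\label{eq:Vp}
\|V_{12}p_1\|\leq g(t),\qquad\|U\|_\infty\leq g(t),\qquad p_2V_{12}p_2=U_1p_2 .
\end{equation}

The number of excited particles is $\cN=q_1+\dots+q_N$. As a sum of commuting
projections, it has spectrum in $\{0,1,\dots,N\}$. Let $P_k=\chi(\cN=k)$ be its
spectral projections, and set
\[
\xi_k:=P_k\psi,\qquad a_k:=\|\xi_k\|,
\]
so that $a_k=0$ for $k>N$. Each $P_k$ is a symmetric polynomial in
$p_1,\dots,p_N$ whose coefficients do not depend on $t$. For $f,h\in H^1(\R^3)$,
the operator $(|f\rangle\langle h|)_j$ is bounded on $H^1(\R^{3N})$, with norm at
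most $\|f\|_{H^1}\|h\|$. Hence each $\xi_k$ is symmetric and belongs to
$H^1(\R^{3N})$. By symmetry and the identities $\sum_jq_j=\cN$ and
$\sum_{i\neq j}q_iq_j=\cN(\cN-1)$,
\begin{equation}\label{eq:q}
\|q_1\xi_k\|=\|q_2\xi_k\|=\sqrt{\frac kN}\,a_k,\qquad
\|q_1q_2\xi_k\|=\sqrt{\frac{k(k-1)}{N(N-1)}}\,a_k\leq\frac kN\,a_k .
\end{equation}

\section{Proof of the Main Result}\label{sec:main}

\subsection{The functional and its derivative}

In the notation just introduced, the functional \eqref{eq:alpha_intro} is
\begin{equation}\label{eq:alpha}
\alpha(t)=\sum_{k=0}^Nw_ka_k^2,\qquad
w_k:=\begin{cases}(k+1)^3&\text{if $k$ is even},\\
(k+1)^3+N&\text{if $k$ is odd}.\end{cases}
\end{equation}
Each of $w_k$, $w_{k+1}$, $w_{k+2}$ is at least $(k+1)^3$, and one of $w_k$,
$w_{k+1}$ is at least $N$. The Schwarz inequality
$\sum_k\sqrt{w_kw_{k+d}}\,a_ka_{k+d}\leq\alpha$ therefore implies
\begin{align}
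\sum_k(k+1)^3a_ka_{k+d}&\leq\alpha\qquad(d=1,2),\label{eq:CS1}\\
\sum_k\sqrt N(k+1)^{3/2}a_ka_{k+1}&\leq\alpha.\label{eq:CS2}
\end{align}

The evolution of $\alpha$ is driven by the difference between the interaction
and its mean-field approximation. We set
\[
\mathcal V:=\frac1N\sum_{i<j}V_{ij},\qquad\mathcal W:=\sum_{j=1}^NU_j,\qquad
D_{l,k}:=\langle\xi_l,(\mathcal V-\mathcal W)\xi_k\rangle .
\]

\begin{lem}\label{lem:derivative}
The function $\alpha$ is continuously differentiable, and
\begin{equation}\label{eq:derivative}
\alpha'(t)=2\sum_{k<l}(w_l-w_k)\im D_{l,k}.
\end{equation}
\end{lem}

\begin{proof}
Let $A=\sum_kw_kP_k$. To justify the differentiation for $H^1$ data, we
conjugate by $S=\exp(-\ii t\sum_j\Delta_{x_j})$ and write
$\alpha=\langle S\psi,(SAS^*)S\psi\rangle$. By (a), $S\psi$ belongs to
$C(\R,H^1)\cap C^1(\R,H^{-1})$, and $\ii\partial_t(S\psi)=S\mathcal V\psi$.

By Lemma \ref{lem:Hartree},
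$\ii\partial_t(e^{-\ii t\Delta}\varphi_t)=e^{-\ii t\Delta}U\varphi_t$ is
continuous in $H^1(\R^3)$. Hence $Sp_jS^*$ is continuously differentiable in the
operator norm of $H^1(\R^{3N})$, with
$\ii\partial_t(Sp_jS^*)=S[\mathcal W,p_j]S^*$. Since $A$ is a fixed polynomial
in $p_1,\dots,p_N$, the same holds with $A$ in place of $p_j$.

We may now use the product rule, in which the derivative of $S\psi$ is paired
with the $H^1$ function $SA\psi$. It gives
\[
\alpha'=2\im\langle A\psi,\mathcal V\psi\rangle
-\ii\langle\psi,[\mathcal W,A]\psi\rangle
=2\im\langle A\psi,(\mathcal V-\mathcal W)\psi\rangle
=2\sum_{k,l}w_l\im D_{l,k}.
\]
This is continuous in $t$, and it equals the right-hand side of
\eqref{eq:derivative} because $D_{k,l}=\overline{D_{l,k}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from two properties of $\alpha$, both proved in Section
\ref{sec:props}.

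\begin{prop}\label{prop:Gronwall}
At every time $t$ with $g(t)<\infty$,
\[
|\alpha'(t)|\leq100\,g(t)\,\alpha(t).
\]
\end{prop}

\begin{prop}\label{prop:trace}
At every time $t$,
\[
\Tr\left|\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\right|
\leq\frac{4\alpha(t)}{N}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At time zero, $\cN\varphi^{\otimes N}=0$, so $\alpha(0)=w_0=1$. By Lemma
\ref{lem:Hartree}, $g$ is locally integrable, and in particular finite almost
everywhere. The two propositions and Gronwall's lemma give
\[
\Tr\left|\gamma^{(1)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|\right|
\leq\frac4N\exp\left(100\int_0^t\dd s\,g(s)\right)\leq\frac4Ne^{C(1+t)},
\]
which is \eqref{eq:main}.
\end{proof}

\section{Transition Amplitudes and Proof of Propositions
\ref{prop:Gronwall} and \ref{prop:trace}}\label{sec:props}

\subsection{Transition amplitudes}

Only the amplitudes $D_{l,k}$ with $l>k$ occur in \eqref{eq:derivative}. They
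obey the following bounds.

\begin{lem}\label{lem:transition}
Suppose that $g=g(t)$ is finite. Then $D_{l,k}=0$ for $l>k+2$, and
\[
|D_{k+2,k}|\leq g\,(k+1)\,a_ka_{k+2},\qquad
|D_{k+1,k}|\leq3g\,\frac{(k+1)^{3/2}}{\sqrt N}\,a_ka_{k+1}.
\]
\end{lem}

\begin{proof}
Since $\xi_k$ and $\xi_l$ are symmetric,
\begin{equation}\label{eq:D}
D_{l,k}=\frac{N-1}2\langle\xi_l,V_{12}\xi_k\rangle-N\langle\xi_l,U_1\xi_k\rangle .
\end{equation}
Insert $1=p_1p_2+q_1p_2+p_1q_2+q_1q_2$ on both sides of $V_{12}$ and of $U_1$.
Both operators commute with $q_3+\dots+q_N=\cN-q_1-q_2$. A term of the expansion
therefore vanishes unless it has exactly $l-k$ more factors $q$ on the left than
on the right. In particular, $D_{l,k}=0$ for $l>k+2$.

Let $l=k+2$. Then $q_1q_2$ must stand on the left and $p_1p_2$ on the right.
Since $q_2U_1p_2=0$, we obtain from \eqref{eq:Vp} and \eqref{eq:q} that
\[
|D_{k+2,k}|=\frac{N-1}2\left|\langle q_1q_2\xi_{k+2},V_{12}p_1p_2\xi_k\rangle\right|
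\leq\frac{k+2}2\,g\,a_ka_{k+2}\leq g\,(k+1)\,a_ka_{k+2}.
\]

Let $l=k+1$. Four terms with $V_{12}$ remain, and they are equal in pairs under
the exchange of $x_1$ and $x_2$. The terms with $U_1$ add up to $q_1U_1p_1$. Thus
\[
D_{k+1,k}=(N-1)\langle q_1\xi_{k+1},(p_2V_{12}p_2+q_2V_{12}q_2)p_1\xi_k\rangle
-N\langle q_1\xi_{k+1},U_1p_1\xi_k\rangle .
\]
By \eqref{eq:Vp}, $p_2V_{12}p_2=U_1-q_2U_1q_2$. The leading terms cancel, and we
are left with
\[
D_{k+1,k}=(N-1)\langle q_1q_2\xi_{k+1},(V_{12}-U_1)p_1q_2\xi_k\rangle
-\langle q_1\xi_{k+1},U_1p_1\xi_k\rangle .
\]
Using \eqref{eq:Vp} and \eqref{eq:q} once more, we conclude that
\[
|D_{k+1,k}|\leq\left(2g\,(k+1)\sqrt{\frac kN}+g\sqrt{\frac{k+1}N}\right)a_ka_{k+1}
\leq3g\,\frac{(k+1)^{3/2}}{\sqrt N}\,a_ka_{k+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Propositions \ref{prop:Gronwall} and \ref{prop:trace}}

\begin{proof}[Proof of Proposition \ref{prop:Gronwall}]
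For $n\geq1$ we have $(n+2)^3-n^3\leq26n^2$ and $(n+1)^3-n^3\leq7n^2$. As $k$
and $k+2$ have the same parity, it follows that
\[
|w_{k+2}-w_k|\leq26(k+1)^2,\qquad|w_{k+1}-w_k|\leq7(k+1)^2+N .
\]
Lemmas \ref{lem:derivative} and \ref{lem:transition} now give
\begin{align*}
|\alpha'|&\leq52g\sum_k(k+1)^3a_ka_{k+2}
+42g\sum_k\sqrt{\frac{k+1}N}\,(k+1)^3a_ka_{k+1}\\
&\qquad+6g\sum_k\sqrt N(k+1)^{3/2}a_ka_{k+1}.
\end{align*}
In the second sum only terms with $k+1\leq N$ are nonzero. By \eqref{eq:CS1} and
\eqref{eq:CS2}, each of the three sums is thus at most $\alpha$, and
$|\alpha'|\leq100g\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Write $\gamma=\gamma^{(1)}_{N,t}$, so that
$\Tr(J\gamma)=\langle\psi,J_1\psi\rangle$ for every bounded operator $J$. We
decompose
\begin{equation}\label{eq:blocks}
\gamma-p=(p\gamma p-p)+q\gamma q+p\gamma q+q\gamma p .
\end{equation}
Here $q\gamma q\geq0$, and $p\gamma p-p=-\Tr(q\gamma)\,p$ because $p$ has rank
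one. Each of the first two terms therefore has trace norm
\[
\Tr(q\gamma)=\frac1N\langle\psi,\cN\psi\rangle\leq\frac\alpha N .
\]
For bounded $J$, the operator $q_1J_1p_1$ raises $\cN$ by exactly one. Hence, by
\eqref{eq:q} and \eqref{eq:CS2},
\begin{equation}\label{eq:offdiagonal}
|\Tr(Jp\gamma q)|=\Big|\sum_k\langle q_1\xi_{k+1},J_1p_1\xi_k\rangle\Big|
\leq\|J\|\sum_k\sqrt{\frac{k+1}N}\,a_ka_{k+1}\leq\|J\|\frac\alpha N .
\end{equation}
By duality, $p\gamma q$ and its adjoint $q\gamma p$ have trace norm at most
$\alpha/N$. Adding the four bounds completes the proof.
\end{proof}

We close with two by-products, which are not needed for Theorem \ref{thm:main}.

\begin{rem}
The product form of the initial state was used only to evaluate $\alpha(0)$. For
any normalized symmetric initial state in $H^1(\R^{3N})$, the bound
\eqref{eq:main} holds with an additional factor $\alpha(0)$. Boundedness of
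$\alpha(0)$ in $N$ amounts to the moment and parity conditions imposed in
\cite{MPP}.
\end{rem}

\begin{rem}
For $1\leq m\leq N$, the $m$-particle marginal density satisfies
\[
\Tr\left|\gamma^{(m)}_{N,t}-|\varphi_t\rangle\langle\varphi_t|^{\otimes m}\right|
\leq\frac{6m\,\alpha(t)}N\leq\frac{Cm\,e^{K|t|}}N .
\]
To see this, use \eqref{eq:blocks} with $\Pi=p_1\cdots p_m$ and $1-\Pi$ in place
of $p$ and $q$. Since $1-\Pi\leq\mathcal M:=q_1+\dots+q_m$, each diagonal term
has trace norm at most $m\alpha/N$. Next, split $1-\Pi=\Pi'+\Pi''$ with
$\Pi'=\chi(\mathcal M=1)$ and $\Pi''=\chi(\mathcal M\geq2)$, and let $J$ act on
$x_1,\dots,x_m$ with $\|J\|\leq1$. The operator $\Pi'J\Pi$ raises $\cN$ by one
and $\Pi'\leq\mathcal M$, so
$|\langle\psi,\Pi'J\Pi\psi\rangle|\leq\sqrt m\,\alpha/N$ as in
\eqref{eq:offdiagonal}. Finally, $\Pi''\leq\sum_{i<j\leq m}q_iq_j$ and
\eqref{eq:q} give
$|\langle\psi,\Pi''J\Pi\psi\rangle|\leq\|\Pi''\psi\|\leq m\sqrt\alpha/N$. As
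$\alpha\geq1$, each off-diagonal term has trace norm at most $2m\alpha/N$.
\end{rem}

\end{document}
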